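\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\an}{\mathrm{an}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Signatures over division algebras of polynomial growth, and Hilbert's 17th problem for noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
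\maketitle

\begin{abstract}
We prove a local-global principle for hermitian forms over the division algebra of fractions of any finitely generated real domain with involution of finite Gelfand--Kirillov dimension $d$: signatures determine the Witt index of every form up to an error of at most $2^d$. We deduce a solution to Hilbert's 17th problem, with uniformly bounded numbers of denominators and squares, for all simple noncommutative tori and their nilpotent generalizations. Over the irrational rotation algebra a single real number, the von Neumann signature, determines the Witt index up to an error of $2$. Finally, we show that the exact analogues of Pfister's local-global principle and of his bound on the length of sums of squares are false in this setting.
\end{abstract}

\section{Introduction}

By Pfister's local-global principle \cite{Pf1}, a quadratic form whose signatures all vanish is torsion in the Witt group. Lewis and Unger \cite{LU} extended this to hermitian forms over central simple algebras with involution. Astier and Unger \cite{AU} then used it to characterize the elements of maximal signature as weighted sums of hermitian squares, recovering a version of the noncommutative Artin theorem of Procesi and Schacher \cite{PS} (see also \cite{KU}). All of this takes place in finite dimension over the centre, and the signatures come from orderings of the centre.

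Many basic algebras with involution are not of this kind. Weyl algebras, enveloping algebras, group algebras of torsion-free nilpotent groups and noncommutative tori have division algebras of fractions that are usually infinite-dimensional over their centre, which is often just $\C$. What they share with coordinate rings of varieties is polynomial growth. We show that this property alone yields a local-global principle. Call \emph{signature} any real-valued homomorphism on the Witt group that is bounded by the dimension of forms. Our main result, Theorem~\ref{main}, states that in Gelfand--Kirillov dimension $d$ every anisotropic hermitian form $h$ has a signature $s$ with
\[s(h)\geq \dim h-2^{d+1}.\]
Such a bound must be exponential in $d$, already for fields. The proof combines a dimension count in the style of Tsen and Lang with an index estimate for quadratic maps due to Agrachev \cite{Ag,AL}. In the commutative case it contains the finiteness of the $u$-invariant of real function fields, for which see Elman and Lam \cite{EL}.

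Schm\"udgen \cite[\S4.1]{Schm} proposed to extend Artin's theorem to infinite-dimensional algebras, with positivity defined by representations on Hilbert space. For algebras generated by unitaries, the archimedean Positivstellensatz \cite[\S5]{Schm} deals with strictly positive elements, but says nothing when $0$ lies in the spectrum and gives no bound on the number of squares. In Section~\ref{sec:pos} we treat twisted group algebras of torsion-free nilpotent groups with simple $C^*$-algebra. We show that every positive element $a$ satisfies a nontrivial identity
\[\sum_i c_i^*ac_i=\sum_j b_j^*b_j\]
in which the number of terms depends only on $d$, and that a matrix form of this identity characterizes positivity (Theorem~\ref{artin}).

In Section~\ref{sec:tori} we determine all signatures for a class of noncommutative tori that includes every irrational rotation algebra. This gives a theorem of Hasse--Minkowski type with only one ``place'' (Theorem~\ref{HM}). It also shows the limits of the theory: there are forms of infinite order all of whose signatures vanish (Proposition~\ref{nontorsion}), and there is a formally real division algebra of polynomial growth in which sums of hermitian squares have unbounded length (Theorem~\ref{pyth}), in contrast with Pfister's theorem on function fields \cite{Pf2}.

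Theorem~\ref{main} applies to the Weyl algebras, but we do not determine their signatures. In particular, we do not settle the question of Artin's theorem for the Schr\"odinger representation, raised in \cite{Schm,SS}.

\section{Division algebras of polynomial growth and their signatures}

We refer to \cite{Sch} for hermitian forms over division rings and to \cite{KL} for Gelfand--Kirillov dimension.

\subsection{Algebras with involution, hermitian forms}\label{sec:alg}

Let $A$ be a finitely generated $\R$-algebra without zero divisors, equipped with an $\R$-linear involution $*$, and let $\Sym(A)$ be its set of symmetric elements. We call $A$ \emph{complex} if it is a $\C$-algebra and $i^*=-i$. Fix a finite-dimensional generating subspace $V=V^*$ containing $1$, taken to be a $\C$-subspace if $A$ is complex. For real $t\geq1$ let $V_t$ be the span of the products of $\lfloor t\rfloor$ elements of $V$ and let $v(t):=\dim_\R V_t$. We assume throughout that the Gelfand--Kirillov dimension
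\[d:=\limsup_{t\to\infty}\frac{\log v(t)}{\log t}\]
is finite. Then $A$ is an Ore domain \cite[Chapter~4]{KL}. We denote its division algebra of fractions by $D$, and extend $*$ to $D$. Finitely many elements of $D$ can always be written as $a_1c^{-1},\ldots,a_mc^{-1}$ with $a_1,\ldots,a_m,c\in A$, and similarly on the left. We put
\[\kappa:=2^d\ \text{ if $A$ is complex},\qquad \kappa:=2^{d+1}\ \text{ otherwise.}\]
For example, $d=2n$ for the $n$th Weyl algebra and $d=\dim\mathfrak g$ for the enveloping algebra of a Lie algebra $\mathfrak g$.

Hermitian forms are defined on finite-dimensional right $D$-vector spaces and are identified with their Gram matrices. We write $\qf{a_1,\ldots,a_n}$ for diagonal forms and $m\x h$ for the orthogonal sum of $m$ copies of $h$. Clearing denominators shows that every form has a Gram matrix with entries in $A$. If $h$ is nonsingular, $h_\an$ is its anisotropic part and $\ind h$ its Witt index, i.e.\ the largest dimension of a totally isotropic subspace. Thus
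\begin{equation}\label{witt}
\dim h=\dim h_\an+2\ind h.
\end{equation}
The Witt group is denoted by $W(D)$. The Witt class of a singular form is by definition that of its nonsingular part.

\subsection{Signatures}

\begin{defi}
A \emph{signature} on $D$ is a group homomorphism $s:W(D)\to\R$ such that $|s(h)|\leq\dim h$ for every hermitian form $h$.
\end{defi}

If $D$ is finite-dimensional over its centre, the maps $\sign_P^\eta/m_P$ of \cite{AU}, for $P$ a non-nil ordering, are examples.

\begin{lemma}\label{basic}
Let $s$ be a signature and let $h,h'$ be hermitian forms over $D$.
\begin{enumerate}[$(i)$]
\item If $h$ is nonsingular, then $|s(h)|\leq\dim h_\an$.
\item If $h'$ is the restriction of $h$ to a subspace of codimension $r$, then $|s(h)-s(h')|\leq r$.
\item If the Gram matrices of $h$ and $h'$ differ by a matrix of rank $r$, then $|s(h)-s(h')|\leq 2r$.
\end{enumerate}
\end{lemma}

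\begin{proof}
$(i)$ holds since $s(h)=s(h_\an)$.

$(ii)$ We may assume that $r=1$. Let $U$ be a complement of the radical of $h'$ in the space of $h'$. Then $h=h|_U\perp h|_{U^\perp}$, and the radical of $h'$ is a totally isotropic hyperplane in $U^\perp$. By \eqref{witt}, the Witt class of $h|_{U^\perp}$ is represented by a form of dimension at most $1$.

$(iii)$ The two forms agree on a subspace of codimension $r$, so $(ii)$ applies.
\end{proof}

\subsection{Construction of signatures}

As in the method of Hermite and Sylvester, we obtain signatures from real quadratic forms attached to linear functionals. We first select suitable degrees.

\begin{lemma}\label{growth}
There are integers $k_j>j$, for $j\geq1$, such that
\[\lim_{j\to\infty}\frac{v(k_j+j)}{v(k_j-j)}=1\qquad\text{and}\qquad
\limsup_{j\to\infty}\frac{v(2k_j+j)}{v(k_j)}\leq 2^d.\]
\end{lemma}

\begin{proof}
Fix $j$ and let $a=2+3/j$ and $C_j=a^{d+1/j}$. There are arbitrarily large $t$ with $v(at)\leq C_jv(t)$. Indeed, otherwise $v(a^nt_0)\geq C_j^n$ for some $t_0$ and all $n$, contradicting the definition of $d$. For such a $t$, the interval $[t,(1+1/j)t]$ contains at least $t/(2j^2)-2$ non-overlapping intervals $[k-j,k+j]$ with $k\in\Z$. The product of the corresponding ratios $v(k+j)/v(k-j)$ is at most $C_j$. If $t$ is large, one of these ratios is therefore at most $1+1/j$, and we let $k_j$ be the corresponding $k$. For large $t$ we also have $2k_j+j\leq at$, so that $v(2k_j+j)\leq C_jv(k_j)$. Finally, $C_j\to2^d$.
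\end{proof}

We fix such a sequence $(k_j)$ and a nonprincipal ultrafilter $\omega$ on the positive integers.

\begin{prop}\label{construct}
Let $\varphi_j:A\to\R$ be $\R$-linear maps, for $j\geq1$. For a hermitian matrix $H\in M_n(A)$, let $q_j^H$ be the real quadratic form $x\mapsto\varphi_j(x^*Hx)$ on $V_{k_j}^n$. There is a signature $s$ on $D$ such that
\begin{equation}\label{limit}
s(H)=\lim_{j\to\omega}\frac{\sign q_j^H}{v(k_j)}
\end{equation}
whenever $H$ is nonsingular over $D$.
\end{prop}

\begin{proof}
Define $s(H)$ by \eqref{limit}. It is additive for orthogonal sums, $s(-H)=-s(H)$ and $|s(H)|\leq n$. It thus suffices to show that $s(H)$ only depends on the isometry class of $H$ over $D$.

Let $C\in M_n(A)$ be invertible over $D$. For large $j$ its entries lie in $V_j$. Then $q_j^H$ and $q_j^{C^*HC}$ are isometric to the restrictions of one quadratic form on $V_{k_j+j}^n$ to the subspaces $V_{k_j}^n$ and $CV_{k_j}^n$. Both subspaces have codimension $n(v(k_j+j)-v(k_j))=o(v(k_j))$. Hence $s(C^*HC)=s(H)$. A general isometry between $H'$ and $H$ can be written as $Cc^{-1}$, with $C$ as above and $c\in A\setminus\{0\}$. Then $c^*H'c=C^*HC$, and so $s(H')=s(H)$.
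\end{proof}

\section{The local-global principle}

The next lemma is a special case of the results of Agrachev on quadratic maps \cite{Ag,AL}. We include a direct proof.

\begin{lemma}\label{agrachev}
Let $X\neq0$ and $Y$ be finite-dimensional real vector spaces and let $Q:X\to Y$ be a homogeneous quadratic map without nontrivial zeros. There is a linear form $\varphi$ on $Y$ such that $\sign(\varphi\circ Q)\geq\dim X-2\dim Y$.
\end{lemma}

\begin{proof}
Write $Q(x)=B(x,x)$ with $B$ symmetric bilinear, and equip $X$ and $Y$ with inner products. Let $x$ be a unit vector at which $|Q|^2$ attains its minimum $m>0$ on the unit sphere. Let $y\in X$ satisfy $B(x,y)=0$. For $t\in\R$ we have $|Q(x+ty)|^2\geq m|x+ty|^4$, that is,
\[m+2t^2\,Q(x)\cdot Q(y)+t^4|Q(y)|^2\geq m\bigl(1+2t\,x\cdot y+t^2|y|^2\bigr)^2.\]
Letting $t\to0$ gives first $x\cdot y=0$ and then $Q(x)\cdot Q(y)\geq m|y|^2$. Let $\varphi$ be the inner product with $Q(x)$. Then $\varphi\circ Q$ is positive definite on the kernel of $B(x,\cdot)$, which has codimension at most $\dim Y$.
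\end{proof}

\begin{thm}\label{main}
Let $h$ be a nonsingular hermitian form over $D$. There is a signature $s$ such that $s(h)\geq\dim h_\an-\kappa$. Consequently,
\[\sup_s s(h)\leq\dim h_\an\leq\sup_s s(h)+\kappa,\]
where $s$ runs through the signatures on $D$.
\end{thm}

\begin{proof}
We may assume that $h$ is anisotropic of dimension $n\geq1$, with Gram matrix $H\in M_n(A)$. For large $j$ the entries of $H$ lie in $V_j$, and we consider the quadratic map
\[Q_j:V_{k_j}^n\to Y_j:=V_{2k_j+j}\cap\Sym(A),\qquad x\mapsto x^*Hx.\]
It has no nontrivial zero. Let $\varphi_j$ be the linear form provided by Lemma~\ref{agrachev}, extended arbitrarily to $A$, and let $\varphi_j=0$ for the remaining $j$. Then, for large $j$,
\[\sign q_j^H\geq n\,v(k_j)-2\dim Y_j.\]
We have $\dim Y_j\leq v(2k_j+j)$. If $A$ is complex, then $V_{2k_j+j}=Y_j\oplus iY_j$ and so $\dim Y_j=\frac12v(2k_j+j)$. By Lemma~\ref{growth}, the signature given by Proposition~\ref{construct} satisfies $s(h)\geq n-\kappa$. The remaining inequality is Lemma~\ref{basic}$(i)$.
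\end{proof}

In particular, $\dim(m\x h)_\an\geq m(\dim h_\an-\kappa)$ for all $m$, and anisotropic torsion forms have dimension at most $\kappa$. The following statement takes the place of Pfister's principle.

\begin{cor}\label{pfister}
Let $h$ be a nonsingular hermitian form over $D$. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $s(h)=0$ for every signature $s$.
\item $\dim(m\x h)_\an\leq\kappa$ for every $m\geq1$.
\item $\inf_m\frac1m\dim(m\x h)_\an=0$.
\end{enumerate}
\end{cor}

\begin{proof}
$(i)\Rightarrow(ii)$ is Theorem~\ref{main} for $m\x h$, $(ii)\Rightarrow(iii)$ is clear, and $(iii)\Rightarrow(i)$ follows from Lemma~\ref{basic}$(i)$.
\end{proof}

\begin{remark}
Let $A=\C[x_1,\ldots,x_d]$ with the identity as involution. The form $\qf{1,x_1}\ox\cdots\ox\qf{1,x_d}$ is anisotropic of order $2$. Hence the constant $2^{d+1}$ cannot be replaced by anything smaller than $2^d$.
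\end{remark}

\section{Positive elements and sums of hermitian squares}\label{sec:pos}

Let $G\neq1$ be a finitely generated torsion-free nilpotent group and let $\gamma$ be a normalized $2$-cocycle on $G$ with values in the unit circle $\T$. In this section $A$ is the twisted group algebra, with $\C$-basis $(u_g)_{g\in G}$, product $u_gu_{g'}=\gamma(g,g')u_{gg'}$ and conjugate-linear involution given by $u_g^*=u_g^{-1}$. It is a domain since $G$ is orderable. Let $B_k$ be the ball of radius $k$ for a finite symmetric generating set of $G$, so that $V_k$ is spanned by the $u_g$ with $g\in B_k$. By the theorem of Bass and Guivarc'h, $|B_k|$ lies between two constant multiples of $k^d$, where $d\geq1$ is an integer \cite{Bass}.

The algebra $A$ acts by left multiplication on the Hilbert space $\ell^2(G)$ with orthonormal basis $(u_g)$. Its norm closure $\fA$ is a nuclear $C^*$-algebra, with the faithful trace $\tau$ given by the coefficient of $u_1$. For $G=\Z^d$ we obtain the \emph{noncommutative tori}.

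\subsection{The von Neumann signature}

For a hermitian matrix $H\in M_n(A)$, let $\mu_H$ be the measure on $\R$, of mass $n$, with $\int f\,d\mu_H=(\tau\ox\Tr)(f(H))$ for continuous $f$. Let
\[\sign_\tau H:=\mu_H(0,\infty)-\mu_H(-\infty,0).\]
Let $E_k$ be the orthogonal projection of $\ell^2(G)^n$ onto $\ell^2(B_k)^n$ and let $H^{(k)}$ be the complex hermitian matrix $E_kHE_k$, acting on $\ell^2(B_k)^n$.

The following facts are well known, at least for trivial $\gamma$: see \cite{COT} for $\sign_\tau$ as a Witt invariant and \cite{Elek} for the argument in $(i)$.

\begin{prop}\label{vN}
Let $H\in M_n(A)$ be hermitian and nonsingular over $D$.
\begin{enumerate}[$(i)$]
\item $\mu_H\{0\}=0$, and so $\sign_\tau H=2\mu_H(0,\infty)-n$.
\item $\sign_\tau H=\lim_j\sign H^{(k_j)}/|B_{k_j}|$.
\end{enumerate}
Moreover, $\sign_\tau$ defines a signature on $D$.
\end{prop}

\begin{proof}
Let $H$ be supported in $B_m$ and let $k=k_j$.

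$(i)$ Let $K$ be the kernel of $H$ in $\ell^2(G)^n$ and let $\Pi$ be the orthogonal projection onto $K$. Since $\Pi$ commutes with right multiplication by each $u_g$,
\[|B_k|\,\mu_H\{0\}=\Tr(E_k\Pi E_k)\leq\dim E_kK.\]
For $\xi\in K$, the vector $HE_k\xi$ is supported in $B_{k+m}\setminus B_{k-m}$. As $H$ is injective on $A^n$, we obtain $\dim E_kK\leq n|B_{k+m}\setminus B_{k-m}|$, which is $o(|B_k|)$ by Lemma~\ref{growth}.

$(ii)$ The diagonal entries of $(H^{(k)})^p$ and $H^p$ agree on $B_{k-pm}$. Hence the eigenvalue counting measures of the $H^{(k)}$, divided by $|B_k|$, converge to $\mu_H$ in moments. Their supports are uniformly bounded, so they converge weakly, and $(ii)$ follows from $(i)$.

The last statement is Proposition~\ref{construct} with $\varphi_j=\mathrm{Re}\,\tau$ for all $j$.
\end{proof}

\subsection{The case of strictly positive matrices}

We call a matrix over $A$ \emph{strictly positive} if it is positive and invertible over $\fA$. Such a matrix is injective on columns over $A$, hence nonsingular over $D$. Let $L:=5^d$. For $y=\sum y_gu_g\in M_r(A)$, with $y_g\in M_r(\C)$, we use the submultiplicative norm $\|y\|_1:=\sum\|y_g\|$.

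\begin{lemma}\label{near1}
Let $e\in M_r(A)$ be hermitian with $\|e\|_1\leq1/L$. Then $I+e$ is a sum of $L$ hermitian squares in $M_r(A)$.
\end{lemma}

\begin{proof}
Since $\liminf_k|B_{5k}|/|B_k|\leq5^d$, we can choose $k$ such that $e$ is supported in $B_{4k}$ and $|B_{5k}|<(L+1)|B_k|$. A maximal family of disjoint sets $g_cB_k$ with $g_c\in B_{4k}$ has at most $L$ members, and the sets $g_cB_{2k}$ cover $B_{4k}$. We can therefore partition $B_{4k}$ into sets $S_1,\ldots,S_L$, possibly empty, with $S_c^{-1}S_c\subseteq B_{4k}$.

Let $\mathcal K$ be the compact convex set of hermitian $y\in M_r(A)$ that are supported in $B_{4k}$ and satisfy $\|y\|_1\leq2/L$. Write $y=\sum_cy_c$, with $y_c$ supported in $S_c$. The map
\[y\mapsto e-\frac L4\sum_cy_c^*y_c\]
sends $\mathcal K$ into itself, since $\frac1L+\frac L4(\frac2L)^2=\frac2L$. By Brouwer's theorem it has a fixed point $y$. With $x_c:=L^{-1/2}(I+\frac L2y_c)$ we obtain
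\[\sum_cx_c^*x_c=I+y+\frac L4\sum_cy_c^*y_c=I+e.\qedhere\]
\end{proof}

\begin{lemma}\label{strict}
A strictly positive matrix $P\in M_r(A)$ is isometric over $D$ to a subform of $Lr\x\qf1$.
\end{lemma}

\begin{proof}
The spectrum of $P$ lies in a compact interval $J\subset(0,\infty)$. Let $p_m$ be the $m$th Taylor polynomial of $t^{-1/2}$ at the midpoint of $J$ and let $e_m:=p_m(P)Pp_m(P)-I$. The operator norm of $e_m$, which bounds each of its coefficients, decreases exponentially in $m$. The support of $e_m$ has $O(m^d)$ elements. Thus $\|e_m\|_1\to0$. For large $m$, the matrix $I+e_m$ is nonsingular, hence isometric to $P$, and Lemma~\ref{near1} gives $I+e_m=X^*X$ with $X\in M_{Lr\x r}(A)$.
\end{proof}

\subsection{The general case}

For the remainder of this section we assume that $\fA$ is simple and that $\tau$ is its only tracial state. (These two conditions are equivalent by \cite{Packer}.)

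We need the following comparison theorem. Let $\mathcal Q$ be the universal UHF algebra, the closure of the union of the algebras $M_{N!}(\C)$, and let $\hat\tau$ be the unique trace of mass $n$ on $M_n(\fA\ox\mathcal Q)$. \emph{If $p$ is a projection and $b$ a positive element of $M_n(\fA\ox\mathcal Q)$ with $\hat\tau(p)<\lim_m\hat\tau(b^{1/m})$, then $p$ is a norm limit of elements $x^*bx$.} This is R\o rdam's theorem \cite[Theorem~5.2]{Ror}, combined with the facts that lower semicontinuous dimension functions come from quasitraces \cite{BH} and that quasitraces on unital exact $C^*$-algebras are traces \cite{Haa}.

\begin{lemma}\label{compare}
Let $H\in M_n(A)$ be hermitian and let $\rho$ be rational with $0<\rho<\mu_H(0,\infty)$. For some $N$, the form $N\x H$ has a subform of dimension $\rho N$ with a strictly positive Gram matrix.
\end{lemma}

\begin{proof}
Let $H_+$ be the positive part of $H$ in $M_n(\fA)$ and let $b=H_+HH_+\ox1$. Choose $N$ and a projection $p\in M_n(M_N(\C))\subset M_n(\mathcal Q)$ with $\hat\tau(p)=\rho$. Since $\lim_m\hat\tau(b^{1/m})=\mu_H(0,\infty)$, there is $x$ with $\|x^*bx-p\|<1$. After enlarging $N$ we may assume that $x\in M_{Nn}(\fA)$. Let $\iota:\C^{\rho N}\to\C^{Nn}$ be an isometry onto the range of $p$ and let $C:=(H_+\ox1)x\iota$. Then $\|C^*(N\x H)C-I\|<1$. This inequality persists when $C$ is replaced by a close enough matrix over $A$.
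\end{proof}

The next result says that a signature which is almost maximal on $\qf1$ is close to $\sign_\tau$ on all forms.

\begin{prop}\label{stable}
For every signature $s$ and every nonsingular hermitian form $h$ of dimension $n$ over $D$,
\[s(h)\geq\sign_\tau h-Ln\,(1-s\qf1).\]
\end{prop}

\begin{proof}
Let $H\in M_n(A)$ be a Gram matrix of $h$. If $\mu_H(0,\infty)=0$, then $\sign_\tau h=-n$ and the inequality is clear. Otherwise, let $\rho$ and $N$ be as in Lemma~\ref{compare} and let $P$ be the resulting subform of $N\x h$, of dimension $r=\rho N$. By Lemma~\ref{strict}, $P$ is also a subform of $Lr\x\qf1$. Two applications of Lemma~\ref{basic}$(ii)$ give
\[Ns(h)\geq s(P)-(Nn-r)\geq Lr\,s\qf1-(L-1)r-(Nn-r).\]
Thus $s(h)\geq2\rho-n-L\rho(1-s\qf1)$. Since $\rho\leq n$, we conclude by letting $\rho$ tend to $\mu_H(0,\infty)$ and using Proposition~\ref{vN}$(i)$.
\end{proof}

We can now compute, up to a constant, the largest dimension of a subform of $H$ that is a sum of hermitian squares.

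\begin{thm}\label{inertia}
Let $H\in M_n(A)$ be hermitian and nonsingular over $D$, and let $M\geq5^dn$. Then
\[\mu_H(0,\infty)-2^{d-1}\leq\ind\bigl(H\perp M\x\qf{-1}\bigr)\leq\mu_H(0,\infty).\]
\end{thm}

\begin{proof}
Let $g:=M\x\qf1\perp-H$. By Proposition~\ref{stable}, every signature $s$ satisfies
\[s(g)\leq M\,s\qf1-\sign_\tau H+Ln(1-s\qf1)\leq M-\sign_\tau H=\sign_\tau g.\]
Theorem~\ref{main} therefore gives
\[M-\sign_\tau H\leq\dim g_\an\leq M-\sign_\tau H+2^d.\]
The statement follows from \eqref{witt} and Proposition~\ref{vN}$(i)$.
\end{proof}

\begin{thm}\label{artin}
Let $a\in\Sym(A)\setminus\{0\}$. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $a$ is positive in $\fA$.
\item For every $r\geq1$, and with $n:=r+2^{d-1}$, there are a matrix $C\in M_{n\x r}(A)$ of rank $r$ over $D$ and a matrix $B\in M_{5^dn\x r}(A)$ such that $C^*aC=B^*B$.
\end{enumerate}
In particular, if $a$ is positive and $n=2^{d-1}+1$, then
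\[\sum_{i=1}^{n}c_i^*ac_i=\sum_{j=1}^{5^dn}b_j^*b_j\]
for some $c_i,b_j\in A$, where the $c_i$ are not all zero.
\end{thm}

\begin{proof}
Let $g:=n\x\qf a\perp Ln\x\qf{-1}$.

Assume $(i)$. Then $\mu_a(0,\infty)=1$, so $\ind g\geq r$ by Theorem~\ref{inertia}. Choose $r$ linearly independent vectors with entries in $A$ that span a totally isotropic subspace, and write them as the columns of a matrix $\binom CB$. Then $C^*aC=B^*B$. Since $\tau$ is faithful, $Ln\x\qf{-1}$ is anisotropic. Hence $Cx=0$ implies $Bx=0$ for $x\in D^r$, and $C$ has rank $r$.

Assume $(ii)$. Then $r\leq\ind g\leq(r+2^{d-1})\mu_a(0,\infty)$ for every $r$, by Theorem~\ref{inertia}. Thus $\mu_a(0,\infty)=1$, and $(i)$ follows since $\tau$ is faithful.
\end{proof}

\section{Noncommutative tori and two theorems of Pfister}\label{sec:tori}

Let $q\in\T$ not be a root of unity and let $(a_{jl})$ be a skew-symmetric integer $d\x d$ matrix with nonzero determinant. In this section $A$ is the noncommutative torus generated by unitaries $x_1,\ldots,x_d$ with $x_jx_l=q^{a_{jl}}x_lx_j$. The case $d=2$, $a_{12}=1$ is the \emph{irrational rotation algebra}. We use the notation of Section~\ref{sec:pos} with $G=\Z^d$, $u_g=x_1^{g_1}\cdots x_d^{g_d}$ and $B_k=\{-k,\ldots,k\}^d$. For $z\in\T^d$, let $\alpha_z$ be the $*$-automorphism of $A$, and of $D$, with $\alpha_z(u_g)=z^gu_g$.

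\subsection{A theorem of Hasse--Minkowski type}

\begin{lemma}\label{alternate}
Let $P(t)$ be a polynomial of degree at most $2r$ with coefficients in $M_n(D)$. Let $\ell>r$ and let $t_1<\cdots<t_{2\ell}$ be real numbers such that each $P(t_j)$ is hermitian and nonsingular. Then, for every signature $s$,
\[\Bigl|\sum_{j=1}^{2\ell}(-1)^js(P(t_j))\Bigr|\leq2nr.\]
\end{lemma}

\begin{proof}
Let $w_j:=\prod_{l\neq j}(t_j-t_l)^{-1}$. The sign of $w_j$ is $(-1)^j$, so the sum in question is $s(h)$, where $h:=w_1P(t_1)\perp\cdots\perp w_{2\ell}P(t_{2\ell})$. By Lagrange interpolation, $\sum_jw_jt_j^m=0$ for $0\leq m\leq2\ell-2$. Therefore the vectors $(y(t_1),\ldots,y(t_{2\ell}))$, where $y$ is a polynomial of degree less than $\ell-r$ with coefficients in $D^n$, form a totally isotropic subspace for $h$. It has dimension $n(\ell-r)$, so $\dim h_\an\leq2nr$ by \eqref{witt}.
\end{proof}

\begin{lemma}\label{invariant}
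Let $s$ be a signature and let $H\in M_n(A)$ be hermitian and nonsingular over $D$. Then $s(\alpha_zH)=s(H)$ for all $z\in\T^d$.
\end{lemma}

\begin{proof}
It suffices to consider $z=(1,\ldots,\zeta,\ldots,1)$, with $\zeta\in\T$ in position $j$. Let $f(\zeta):=s(\alpha_zH)$. Let $g$ be the $j$th row of the adjugate of $(a_{jl})$. Conjugation by the unitary $u_g$ multiplies $x_j$ by $q':=q^{\det(a_{jl})}$ and fixes the other generators. Since it preserves isometry classes of forms, $f(q'\zeta)=f(\zeta)$.

Substitute $\zeta=(t-i)/(t+i)$ with $t\in\R$. If $H$ is supported in $B_r$, then $P(t):=(1+t^2)^r\alpha_zH$ is a polynomial of degree at most $2r$, whose values are hermitian and nonsingular. Let $\zeta_0,\zeta_1\in\T$. Their orbits under multiplication by $q'$ are dense in $\T$. For every $\ell>r$ we can thus choose $t_1<\cdots<t_{2\ell}$ corresponding alternately to points of these two orbits. Lemma~\ref{alternate} gives $\ell\,|f(\zeta_0)-f(\zeta_1)|\leq2nr$. Hence $f$ is constant.
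\end{proof}

\begin{thm}\label{HM}
The signatures on $D$ are the maps $c\sign_\tau$ with $c\in[-1,1]$. Every nonsingular hermitian form $h$ over $D$ satisfies
\[|\sign_\tau h|\leq\dim h_\an\leq|\sign_\tau h|+2^d.\]
\end{thm}

\begin{proof}
By Theorem~\ref{main} it suffices to show that $s=s\qf1\cdot\sign_\tau$ for every signature $s$. Let $H=\sum_mH_mu_m$ be hermitian, nonsingular and supported in $B_r$, where $H_m\in M_n(\C)$. Let $k=k_j>r$ and $N=2k+1$. Let $Z\subset\T^d$ be the group of points $z$ with $z^N=1$ in each coordinate, and let $\Phi$ be the orthogonal sum of the forms $\alpha_zH$, $z\in Z$. By Lemma~\ref{invariant}, $s(\Phi)=N^ds(H)$.

The unitary matrix $N^{-d/2}(z^g)_{z\in Z,\,g\in B_k}$ transforms $\Phi$ into the matrix $\Phi'$ with blocks
\[\Phi'_{g,g'}=\sum_{m\equiv g-g'\ (\mathrm{mod}\ N)}H_mu_m\qquad(g,g'\in B_k).\]
Let $\Psi$ be the hermitian matrix with blocks $\Psi_{g,g'}=H_{g-g'}u_{g-g'}$. Then $\Phi'_{g,g'}=\Psi_{g,g'}$ whenever $g\in B_{k-r}$, so $\Phi'-\Psi$ has rank $O(N^{d-1})$. Furthermore, with $\tau$ applied entrywise,
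\[u_g^*\Psi_{g,g'}u_{g'}=\tau(u_g^*Hu_{g'}).\]
Thus $\Psi$ is isometric to the complex matrix $H^{(k)}$, and $s(\Psi)=s\qf1\cdot\sign H^{(k)}$. By Lemma~\ref{basic}$(iii)$,
\[N^ds(H)=s\qf1\cdot\sign H^{(k)}+O(N^{d-1}).\]
We divide by $N^d=|B_k|$ and apply Proposition~\ref{vN}$(ii)$.
\end{proof}

\begin{cor}
Let $a$ be a positive element of the irrational rotation algebra $A$. There are $b_1,b_2,b_3,c_1,c_2,c_3\in A$, with the $c_i$ not all zero, such that
\[c_1^*ac_1+c_2^*ac_2+c_3^*ac_3=b_1^*b_1+b_2^*b_2+b_3^*b_3.\]
\end{cor}

\begin{proof}
We may assume that $a\neq0$. The form $3\x\qf{a,-1}$ has dimension $6$ and von Neumann signature $0$, so it is isotropic by Theorem~\ref{HM}. The form $3\x\qf{-1}$ is anisotropic.
\end{proof}

\subsection{Torsion, and the length of sums of hermitian squares}

From now on $A$ is the irrational rotation algebra, so $x_1x_2=qx_2x_1$ with $q=e^{2\pi i\theta}$. We let $f:=x_1+x_1^*$. The measure $\mu_f$ is the distribution of $2\cos\phi$ for $\phi$ uniform in $[0,2\pi]$. We first show that the conditions of Corollary~\ref{pfister} do not imply that $h$ is torsion.

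\begin{prop}\label{nontorsion}
All signatures vanish on $\qf f$, but $\qf f$ has infinite order in $W(D)$.
\end{prop}

\begin{proof}
The first statement follows from Theorem~\ref{HM}, since $\mu_f$ is symmetric. Suppose that $2n\x\qf f$ is hyperbolic. Then $C^*fC=0$ for some $C\in M_{2n\x n}(A)$ of rank $n$, supported in $B_r$, say. Clearing denominators in a left inverse of $C$ gives $C'\in M_{n\x2n}(A)$ and $c\in A\setminus\{0\}$ with $C'C=cI$.

For $z\in\T$, the formulas $x_1e_j=zq^je_j$ and $x_2e_j=e_{j+1}$ define a $*$-representation of $A$ on the finitely supported sequences in $\ell^2(\Z)$. Choose $z$ such that neither $f$ nor the leading coefficient of $c$, viewed as a Laurent polynomial in $x_2$, vanishes at any point $x_1=zq^j$. Then $c$, and hence $C$, acts injectively.

For $N>2r$, the operator $f$ defines a nonsingular diagonal hermitian form on $\ell^2(\{1,\ldots,N\})^{2n}$. The image of $\ell^2(\{r+1,\ldots,N-r\})^n$ under $C$ is a totally isotropic subspace of dimension $n(N-2r)$. Therefore
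\[\Bigl|\sum_{j=1}^N\sign\mathrm{Re}(zq^j)\Bigr|\leq2r\qquad\text{for all }N>2r.\]
In other words, an interval of length $1/2$ has bounded discrepancy for the sequence $j\theta$ modulo $1$. By Kesten's theorem \cite{Kes} this only happens for intervals whose length lies in $\Z+\Z\theta$, a contradiction.
\end{proof}

Pfister \cite{Pf2} proved that in a function field in $d$ variables over $\R$ every sum of squares is a sum of $2^d$ squares. To see that this has no analogue in our setting, let $t$ be a central symmetric indeterminate and let $D(t)$ be the division algebra of fractions of $A[t]$. With $p:=t+f$, we equip $D(t)$ with the involution
\[\sigma(y):=p^{-1}y^*p.\]
The subalgebra generated by $x_1^{\pm1}$, $x_2^{\pm1}$, $t$ and $p^{-1}$ is stable under $\sigma$. The words of length at most $k$ in these generators have the common denominator $\prod_{|j|\leq k}(x_2^jpx_2^{-j})^k$, of degree $O(k^2)$ in $t$ and $x_1^{\pm1}$, so they span a space of dimension $O(k^5)$. Thus $(D(t),\sigma)$ is one of the algebras considered in Section~\ref{sec:alg}.

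\begin{thm}\label{pyth}
The division algebra $(D(t),\sigma)$ is formally real: $\sum_j\sigma(y_j)y_j=0$ implies that all $y_j$ are zero. For every $\ell$ it contains a sum of hermitian squares that is not a sum of $\ell$ hermitian squares.
\end{thm}

\begin{proof}
Note that $\sigma(y)y=p^{-1}y^*py$. Suppose that $\sum_jy_j^*py_j=0$, where we may assume that $y_j\in A[t]$. Substituting any real $\lambda>2$ for $t$ and applying $\tau$ gives $y_j(\lambda)=0$, since $\lambda+f$ is strictly positive. Hence all $y_j$ are zero.

Now let $0<\lambda<2$ and $\delta:=\mu_{\lambda+f}(-\infty,0)$. Then $0<\delta<1/2$ and $\sign_\tau\qf{\lambda+f}=1-2\delta$. We choose $\lambda$ so close to $2$ that $\delta<1/\ell$. By Theorem~\ref{HM} and \eqref{witt}, the form $m\x\qf{\lambda+f}$ over $D$ is anisotropic for $m=\ell$ and isotropic for $m>2/\delta$. Choose $c_1,\ldots,c_m\in A$, not all zero, with $\sum_ic_i^*(\lambda+f)c_i=0$, and let
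\[w:=\sum_ic_i^*pc_i=(t-\lambda)\sum_ic_i^*c_i.\]
Then $p^{-1}w=\sum_i\sigma(c_i)c_i$. Since $\sum_ic_i^*c_i\neq0$, the element $w$ has order $1$ in the Laurent series ring $D((t-\lambda))$.

If $p^{-1}w$ were a sum of $\ell$ hermitian squares, we would have $w=\sum_{j=1}^\ell y_j^*py_j$ with $y_j\in D(t)$. Let $e$ be the least order of the $y_j$ at $t=\lambda$. Since $\ell\x\qf{\lambda+f}$ is anisotropic, this sum has order exactly $2e$, a contradiction.
\end{proof}

\end{document}
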